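# Short proofs on Aut-bases of locally nilpotent groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutolo and Nicotera gave conditions under which nilpotency, hypercentrality or finiteness passes to a group $G$ from a subgroup that determines the automorphisms of $G$. We give simpler, self-contained proofs of all their theorems. We also recover their result that certain countable locally nilpotent groups have uncountably many outer automorphisms.

**Math. Subj. Classification:** 20F28, 20F19.

An automorphism of a group is known once its values on a generating set are known, but much less information may suffice. Following Cutolo and Nicotera [1], call a subset $H$ of a group $G$ a *$\Gamma$-basis*, where $\Gamma\le\operatorname{Aut}G$, if the identity is the only element of $\Gamma$ fixing $H$ elementwise. For $\Gamma=\operatorname{Aut}G$ one speaks of an *Aut-basis*. Inner automorphisms show that in this case $C_G(H)=Z(G)$. An Aut-basis is *hereditary* if it remains one in each subgroup of $G$ that contains it.

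Let the subgroup $H$ be an Aut-basis of $G$. The principal results of [1] are these. If $H$ is nilpotent, subnormal and contained in the hypercentre, then $G$ is nilpotent ([1], Theorem 1.13). If $G$ is locally nilpotent and $H$ is nontrivial, hypercentral and hereditary, then $G$ is hypercentral of the same length ([1], Theorem 2.6). If $G$ is locally nilpotent and $H$ is finite, then $G$ is finite, and this persists in the presence of a finitely generated group of operators ([1], Theorem 3.4). We prove them as Theorems 1.3, 2.3 and 3.3. The other two theorems of [1] are our Theorems 1.2 and 3.5. No result of [1] is assumed.

The first result is proved in [1] by induction on the subnormal defect, with two lemmas that carry a condition on homomorphisms along the central series and the normal closure series. Here it follows in a few lines from the observation that the upper central series of $G$ stops at a finite term. For the second result we dispense with maximal subgroups, local systems and isolators, and look only at the cyclic group $U/HU'$, where $U=\langle H,g\rangle$. For the third, a canonical subgroup of finite index replaces the induction on $|H|$, and a unipotent automorphism replaces the matrix and torsion analysis of the abelian case.

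The automorphisms that we use all occur in [1], and the debts are recorded as they arise. The multilinearity of long commutators, on which Section 1 rests, was also used by Libman [5] to compare the class of a nilpotent localization with that of the image of the original group. In a sequel [2], Cutolo and Nicotera show that a subnormal subgroup $H$ of a hypercentral group $G$ determines all endomorphisms of $G$ exactly when $\operatorname{Hom}(G/H^G,G)=0$. That paper is not used here. Only its abstract and opening were available to us, so some overlap with Section 1 is possible.

Commutators are left-normed, and $[a,{}_nH]=1$ means that $[a,h_1,\dots,h_n]=1$ for all $h_i\in H$. We write $G^e$ for the subgroup generated by all $e$-th powers, and $\pi(H)$ for the set of primes occurring as orders of elements of $H$. A $\pi$-number is a positive integer whose prime divisors lie in $\pi$. Apart from Kueker's theorem, stated before Corollary 3.4, only textbook facts are needed (see [7]). The main ones are the following.

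- The subgroups $\gamma_n(G)$ and $Z_n(G)$ centralize each other.
- A nontrivial normal subgroup of a hypercentral group meets the centre nontrivially.
- The $\pi$-elements of a locally nilpotent group form a subgroup, and periodic subgroups of finitely generated nilpotent groups are finite.
- A divisible subgroup of an abelian group is a direct summand, and a nontrivial abelian group of finite exponent has a subgroup of prime index.
- A group with no nontrivial automorphism has order at most $2$.

Results of [1] are numbered as in its arXiv version.

## 1. Aut-bases and the upper central series

Let $\operatorname{CAut}G$ be the group of automorphisms acting trivially on $Z(G)$ and on $G/Z(G)$. Its bases are called *CAut-bases*, and they include all Aut-bases. If $\varepsilon:G\to Z(G)$ is a homomorphism that kills $Z(G)$, then $x\mapsto xx^\varepsilon$ belongs to $\operatorname{CAut}G$. So such an $\varepsilon$ is trivial as soon as it kills a CAut-basis.

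**Lemma 1.1.** *Let the subgroup $H$ be a CAut-basis of a group $G$. For every positive integer $n$,*
$$Z_n(G)=\{a\in Z_\omega(G)\mid [a,{}_nH]=1\}.$$

*Proof* — One inclusion is clear. For the other it suffices to prove that, for $m\ge1$, an element $a\in Z_{m+1}(G)$ with $[a,{}_mH]=1$ lies in $Z_m(G)$. This can then be applied to decreasing values of $m\ge n$.

Write $Z_j=Z_j(G)$. For $j\ge1$, commutation induces a map $Z_{j+1}/Z_j\times G/Z_1\to Z_j/Z_{j-1}$ that is a homomorphism in each variable. Hence
$$f(x_1,\dots,x_m)=[a,x_1,\dots,x_m]$$
is, in each variable, a homomorphism $G\to Z(G)$ that kills $Z(G)$. With the other variables fixed, such a homomorphism vanishes on $G$ if it vanishes on $H$. Now $f$ is trivial when all variables range over $H$. Enlarging their ranges to $G$, one at a time, shows that $f$ is always trivial. Thus $a\in Z_m$. ∎

This exchange of variables comes from the proof of Theorem 1.9 in [1], where $G$ is nilpotent and $a\in H$. The gain comes from allowing $a$ to lie outside $H$ in an arbitrary group.

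**Theorem 1.2.** *If a subgroup $H$ of a nilpotent group $G$ is a CAut-basis, then $Z_n(H)=H\cap Z_n(G)$ for all $n\ge0$. If $c\ge1$ and $H$ has class at most $c$, so does $G$. Thus the two classes agree when $H\ne1$.*

*Proof* — The case $n=0$ is trivial. For $n\ge1$, intersect the equality in Lemma 1.1 with $H$. If $H$ has class at most $c$, it follows that $H\le Z_c(G)$. Then $[G,H]\le Z_{c-1}(G)$, so $[G,{}_cH]=1$, and the lemma gives $G=Z_c(G)$. ∎

**Theorem 1.3.** *Let $H$ be a nilpotent subnormal subgroup of a group $G$. If $H$ is an Aut-basis and lies in the hypercentre of $G$, then $G$ is nilpotent.*

*Proof* — Let $H$ have defect $d$ and class at most $c\ge1$, and put $k=c+d$. Then $[G,{}_dH]\le H$, so $[G,{}_kH]=1$. By Lemma 1.1, $Z_\omega(G)=Z_k(G)$. Hence $Z_k(G)$ is the hypercentre, and it contains $H$. Therefore $\gamma_k(G)\le C_G(H)=Z(G)$. ∎

If $H\le Z_\omega(G)$, subnormality is unnecessary, because Lemma 1.1 gives $H\le Z_c(G)$ directly. It is asked in [1] whether every hypercentral group with a nilpotent Aut-basis is nilpotent. The answer is thus positive for length at most $\omega$. We do not settle the general case.

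## 2. Rigidity and hereditary Aut-bases

Let $G$ and $K$ be subgroups of some group, with $K$ normalizing $G$. We say that $G$ is *rigid over* $K$ if the identity is the only automorphism of $G$ that fixes $G\cap K$ elementwise and commutes with the action of $K$. In the language of [1], $G\cap K$ is a $C_{\operatorname{Aut}G}(\Gamma)$-basis, where $\Gamma$ is the group induced by $K$. When $K\le G$, rigidity just says that $K$ is an Aut-basis.

The next lemma serves both remaining sections. It collects constructions found in Lemmas 1.2, 2.2 and 3.2 and in the proof of Theorem 3.4 of [1].

**Lemma 2.1.** *Let $G$ be rigid over $K$, and put $H=G\cap K$.*

*(i) If $N$ is a $K$-invariant normal subgroup of $G$ and $G=NH$, then $N$ is rigid over $K$.*

*(ii) If $K$ is hypercentral, then $C_K(H)=C_K(G)$.*

*(iii) Every homomorphism $\varepsilon:GK\to G\cap Z(K)$ that kills $K$ is trivial.*

*Proof* — (i) Let $\sigma\in\operatorname{Aut}N$ commute with the action of $K$ and fix $N\cap K=N\cap H$ elementwise. Then $xh\mapsto x^\sigma h$, for $x\in N$ and $h\in H$, is a well-defined automorphism of $G$. It fixes $H$ elementwise and commutes with the action of $K$, so $\sigma=1$.

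(ii) Otherwise $C_K(H)/C_K(G)$ contains a nontrivial central element of $K/C_K(G)$. The automorphism that it induces on $G$ contradicts rigidity.

(iii) By rigidity, elements of $G\cap Z(K)$ induce the identity on $G$, so they are central in $GK$. Also, the image of $\varepsilon$ lies in its kernel. Hence $x\mapsto xx^\varepsilon$ is an automorphism of $GK$ that fixes $K$ elementwise and maps $G$ onto itself. Its restriction to $G$ is trivial by rigidity, so $\varepsilon$ kills $G$ too. ∎

**Lemma 2.2.** *Let $G$ be a locally nilpotent group without nontrivial $\pi$-elements. Let $A\le G$ and $g\in G$. If $g^n\in A\langle A,g\rangle'$ for some $\pi$-number $n$, then $C_G(A)\le C_G(g)$.*

*Proof* — Let $a\in C_G(A)$. The hypothesis involves only finitely many elements of $A$, so we may assume that $A$ is finitely generated and $G=\langle A,g,a\rangle$ is nilpotent. Write $Z_i=Z_i(G)$.

No factor $Z_{i+1}/Z_i$ has an element of order $p\in\pi$. Indeed, if $x\in Z_{i+2}$ and $x^p\in Z_{i+1}$, then $[x,y]^p\in Z_i$ for all $y$, and induction on $i$ gives $x\in Z_{i+1}$.

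Suppose that $[a,g]\in Z_{i+1}$, and put $U=\langle A,g\rangle$. Then $u\mapsto[a,u]Z_i$ is a homomorphism $U\to Z_{i+1}/Z_i$ that kills $AU'$. Hence $[a,g]^n\in Z_i$, and so $[a,g]\in Z_i$. Descending the series gives $[a,g]=1$. ∎

**Theorem 2.3.** *Let $G$ be locally nilpotent, and let $H\ne1$ be a hypercentral subgroup of length $\alpha$. If $H$ is a hereditary Aut-basis, then $G$ is hypercentral of length $\alpha$. In particular, $G$ is nilpotent if $H$ is.*

*Proof* — The subgroup $HZ(G)$ is also a hereditary Aut-basis. It has length $\alpha$, because its central quotient is isomorphic to $H/Z(H)$. So we may assume that $C_G(H)=Z(G)\le H$. Let $\pi$ be the set of primes not in $\pi(Z(H))$.

Let $N$ be the subgroup of all $\pi$-elements of $G$. The normal subgroup $N\cap H$ of $H$ meets $Z(H)$ trivially, so $N\cap H=1$. Since $NH$ is rigid over $H$, parts (i) and (ii) of Lemma 2.1 show that $H$ centralizes $N$. Thus $N\le H$, and $N=1$.

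Let $g\in G$ and $U=\langle H,g\rangle$. By Lemma 2.1(iii), the cyclic group $U/HU'$ has no nontrivial homomorphism into $Z(H)\ne1$. It is therefore a finite $\pi$-group, so
$$g^n\in H\langle H,g\rangle'\quad\text{for some $\pi$-number }n.\tag{$*$}$$
This relation passes to all quotients of $G$.

We show by induction on the ordinal $\beta$ that $\bar G=G/Z_\beta(G)$ has no nontrivial $\pi$-elements and that $Z_\beta(H)\le Z_\beta(G)$. The case $\beta=0$ has been proved, and limit ordinals are immediate. To pass from $\beta$ to $\beta+1$, apply Lemma 2.2 twice in $\bar G$. Taking $A=\langle x^p\rangle$, with $p\in\pi$, shows that $x$ is central whenever $x^p$ is. Taking $A=\bar H$ and using $(*)$ shows that $C_{\bar G}(\bar H)=Z(\bar G)$, and this subgroup contains the image of $Z_{\beta+1}(H)$.

For $\beta=\alpha$ we obtain $H\le Z_\alpha(G)$. By $(*)$, every element of $G/Z_\alpha(G)$ is then a $\pi$-element, so $G=Z_\alpha(G)$. The length of $G$ cannot be smaller than that of its subgroup $H$. ∎

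The closing induction follows the pattern of Hall's theory of isolators [3], which is invoked in [1]. Lemma 2.2 lets us run it from $(*)$, without first proving that a power of $g$ lies in $H$.

## 3. Finite Aut-bases and Aut-bases of finite exponent

We shall write $G=NH$, where $N$ has divisible abelianization at the primes of $H$. The first lemma shows that rigidity leaves almost no room for such an $N$.

**Lemma 3.1.** *Let $N$ be rigid over $K$, with $NK$ locally nilpotent. Suppose that $D=N\cap K$ has exponent dividing a positive integer $e$, and that $N=N'N^e$. If $K$ is finitely generated or $NK$ is hypercentral, then $|N|\le2$.*

*Proof* — Put $Z=Z(N)$ and suppose that $Z\ne N$. There is a $K$-invariant subgroup $X$ of $N$ such that $X\not\le Z$, $D\le X'X^e$ and $XK$ is hypercentral. If $NK$ is hypercentral, take $X=N$. If $K$ is finitely generated, then $D$ is finite, so $D\le Y'Y^e$ for some finitely generated $Y\le N$ not contained in $Z$; take $X=Y^K$.

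As $X/(X\cap Z)$ meets the centre of $XK/(X\cap Z)$ nontrivially, there is $x\in X\setminus Z$ with $[x,XK]\le Z$. Conjugation by any power of $x$ commutes with the action of $K$ on $N$. By rigidity, a power of $x$ that centralizes $D$ must lie in $Z$. Now $y\mapsto[y,x]$ is a homomorphism $X\to Z$, and
$$[y,x^e]=[y,x]^e=[y^e,x]\qquad(y\in X).$$
These elements are trivial for $y\in D$, so $x^e\in Z$. They are therefore trivial for all $y\in X$. Thus $x$ centralizes $X'X^e\ge D$, and $x\in Z$, a contradiction.

So $N$ is abelian. We write it additively, so that $eN=N$ and $eD=0$. Let $\zeta$ be central in the group of automorphisms induced by $K$ on $N$. Since $NK$ is locally nilpotent, each element of $N$ is killed by a power of $\zeta-1$. Hence $1+e(\zeta-1)$ is an automorphism, inverted by the geometric series. It fixes $D$ elementwise and commutes with $K$, so $e(\zeta-1)=0$. As $eN=N$, we get $\zeta=1$. The hypercentral group $K/C_K(N)$ thus has trivial centre, and $K$ centralizes $N$.

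Let $P$ consist of the elements of $N$ killed by a power of $e$. It is divisible and contains $D$, so write $N=P\oplus Q$. Multiplication by $1+e$ on $P$, together with any automorphism of $Q$, is an automorphism of $N$ fixing $D$ elementwise. By rigidity it is trivial. Hence $P=eP=0$ and $\operatorname{Aut}Q=1$, which gives $|N|\le2$. ∎

The use of the condition $D\le X'X^e$ is adapted from Lemma 3.1 of [1], which in turn adapts a lemma of Puglisi [6]. The map $1+e(\zeta-1)$ appears in matrix form in Lemma 3.3 of [1]. Noticing that it is unipotent removes the need to study the torsion of $K$ and its action on $P\oplus Q$.

**Lemma 3.2.** *Let $G$ be rigid over the hypercentral group $K$, with $E=GK$ locally nilpotent. Put $H=G\cap K$ and suppose that $|K:HC_K(G)|$ is finite. Then $G=MH$ for every normal subgroup $M$ of $G$ whose index is a $\pi(H)$-number.*

*Proof* — There are only finitely many conjugates of $M$ under $K$. Passing to their intersection, we may assume that $M$ is normal in $E$. Suppose that $|E:MK|=|G:MH|$ exceeds $1$. Since the finite quotients of $E$ are nilpotent, $MK$ lies in a normal subgroup $L$ of $E$ of prime index $p\in\pi(H)$. The $p$-elements of $H$ form a nontrivial normal subgroup of $K$, so $H\cap Z(K)$ contains a copy of $E/L$. This contradicts Lemma 2.1(iii). ∎

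**Theorem 3.3.** *Let $G$ be rigid over the finitely generated group $K$, with $GK$ locally nilpotent. If $H=G\cap K$ is finite, then $|G:H|\le2$.*

*In particular, let $\Gamma\le\operatorname{Aut}G$ be finitely generated, with $G\rtimes\Gamma$ locally nilpotent. If some finite subgroup $H_0$ of $G$ is a $C_{\operatorname{Aut}G}(\Gamma)$-basis, then $G\rtimes\Gamma$ is finite.*

*Proof* — Put $e=|H|$. By Lemma 2.1(ii), $K/C_K(G)=K/C_K(H)$ is finite. Consider the normal subgroups of $G$ whose index is a $\pi(H)$-number. This family is closed under finite intersections, and by Lemma 3.2 its members have index at most $e$. So it has a least member $N$, which is characteristic and satisfies $G=NH$.

If $N\ne N'N^e$, then $N$ has a normal subgroup of prime index dividing $e$. Its finitely many conjugates in $G$ intersect in a smaller member of the family, which is impossible. Hence $N=N'N^e$, and Lemmas 2.1(i) and 3.1 give $|N|\le2$.

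For the second assertion take $K=\langle H_0,\Gamma\rangle$, over which $G$ is rigid. The subgroup $G\cap K=H_0^\Gamma$ is generated by elements of finite order in the finitely generated nilpotent group $K$, so it is finite. Thus $G$ is finite, and so is $\Gamma$. ∎

Kueker's theorem [4] states that a countable group with no finite Aut-basis has $2^{\aleph_0}$ automorphisms. With it we recover Corollaries 3.5 and 3.6 of [1], which extend Puglisi's theorem [6] on periodic groups.

**Corollary 3.4.** *Let $G$ be a locally nilpotent group with torsion subgroup $T$, and suppose that $G/T$ is finitely generated. Then $G$ has a finite Aut-basis exactly when it is finitely generated. If $G$ is countable and $T$ is infinite, then $|\operatorname{Aut}G|=|\operatorname{Out}G|=2^{\aleph_0}$.*

*Proof* — Every generating set is an Aut-basis. Conversely, a finite Aut-basis lies in a finitely generated subgroup $K$ with $G=TK$. By Lemma 2.1(i), $T$ is rigid over $K$. As $T\cap K$ is finite, Theorem 3.3 shows that $T$ is finite, so $G$ is finitely generated. The last assertion follows from Kueker's theorem, since $\operatorname{Inn}G$ is countable. ∎

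The same two lemmas give the remaining theorem of [1], its Theorem 3.7. We keep the choice of $N$ made there.

**Theorem 3.5.** *Let $G$ be hypercentral, and suppose that no quotient $Q$ of $G$ of finite exponent has a proper subgroup $S$ with $SQ'=Q$. Let $\Gamma\le\operatorname{Aut}G$ be finite, with $E=G\rtimes\Gamma$ locally nilpotent. Let the subgroup $H$ of $G$ have finite exponent $e$ and be a $C_{\operatorname{Aut}G}(\Gamma)$-basis.*

*(i) If $H$ is $\Gamma$-invariant, then $G=H$, or else $e$ is odd and $G$ is the direct product of $H$ and a group of order $2$.*

*(ii) If $G$ is nilpotent of class $c$, its exponent is finite and divides $\operatorname{lcm}(2,e^c)$.*

*Proof* — First, $E$ is hypercentral. Indeed, in a quotient $\bar E$ with $\bar G\ne1$, choose $1\ne z\in Z(\bar G)$. The normal closure of $z$ in the nilpotent group $\langle z,\bar\Gamma\rangle$ lies in $Z(\bar G)$ and contains a nontrivial element centralized by $\bar\Gamma$. So $Z(\bar E)\ne1$. The quotients with $\bar G=1$ are finite and nilpotent.

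(i) Put $K=H\Gamma$ and $N=G^{e^2}$, so that $G$ is rigid over $K$. By Lemma 3.2 the abelian group $G/NHG'$, whose exponent divides $e^2$, has no subgroup of prime index. It is therefore trivial, and the hypothesis on $G/N$ gives $G=NH$. Hence $G^e\le N$, and $N\le(G^e)^e\le N^e$. Lemmas 2.1(i) and 3.1 now give $|N|\le2$. If $|N|=2$, then $N$ is central and $N=N^e$ forces $e$ to be odd, so $G=H\times N$.

(ii) The group $H^\Gamma$ is generated by elements of order dividing $e$. Its lower central factors therefore have exponent dividing $e$, and its own exponent divides $e^c$. Apply (i) to $H^\Gamma$. ∎
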